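\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\Dom}{Dom}

\title{\textbf{A short proof of the dynamical Mordell--Lang theorem for bounded-degree maps\\ in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie and Yang proved that the return sets of a bounded-degree self-map in characteristic $p$ are widely $p$-normal. We give a shorter proof. It still uses Hrushovski's theorem, but it does not assume the Moosa--Scanlon theorem, the regularization of bounded-degree maps, or any result on automorphism group schemes.
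\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$, and $\N=\{0,1,2,\dots\}$. Varieties are integral, while a closed subvariety is any reduced closed subscheme; we often identify it with its set of $K$-points. Let $f$ be a rational self-map of a variety $X$, with domain of definition $\Dom(f)$. A point $x$ has a \emph{well-defined orbit} if $x,f(x),f(f(x)),\dots$ all belong to $\Dom(f)$. Its \emph{return set} to a closed subvariety $V$ is then $\{n\in\N\mid f^n(x)\in V\}$.

In characteristic $0$, the dynamical Mordell--Lang conjecture predicts that return sets are finite unions of arithmetic progressions. This is known for \'etale endomorphisms \cite{BGT10}, and the book \cite{BGT16} surveys other cases. In characteristic $p$, the Frobenius map produces more return sets. Derksen \cite{Der07} described those coming from linear recurrences, and \cite{CGSZ21} treats certain self-maps of tori. Xie and Yang \cite{XY24} found that translations of semiabelian varieties already go beyond Derksen's class, and introduced the following larger one.

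\begin{definition}\label{def:wide}
A subset of $\Z$ is \emph{widely $p$-normal} if it is a finite union of progressions $a+b\Z$ (with $b=0$ allowed) and of subsets of $\Z$ of the form
\begin{equation}\label{eq:wide}
\Big\{c_0+\sum_{i=1}^{d}\sum_{j=0}^{r}c_{ij}\,q^{2^jn_i}\ \Big|\ n_1,\dots,n_d\in\N\Big\},
\end{equation}
where $q>1$ is a power of $p$ and $c_0,c_{ij}\in\Q$. A subset of $\N$ is \emph{widely $p$-normal in $\N$} if it differs by finitely many elements from $S\cap\N$ for some widely $p$-normal $S\subseteq\Z$.
\end{definition}

\begin{remark}\label{rem:stable}
Both classes are stable under finite unions and under $S\mapsto a+bS$, where $a,b\in\Z$ for the first class and $a,b\in\N$ for the second.
\end{remark}

Now let $X$ be projective of dimension $d$, and let $f$ be dominant. Write $\Gamma_f\subseteq X\times X$ for the closed graph of $f$ and $\pi_1,\pi_2$ for its projections. Given a big and nef line bundle $L$ on $X$, put
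\[
\delta_k(f)=(\pi_2^*L)^k\cdot(\pi_1^*L)^{d-k}\qquad(0\le k\le d).
\]

\begin{definition}
The map $f$ is \emph{of bounded degree} if the sequence $(\delta_1(f^n))_{n\in\N}$ is bounded.
\end{definition}

As recalled in \cite[Section 1]{XY24}, the choice of $L$ does not matter \cite[Theorem 1]{Dang20}. We always take $L$ very ample. Our aim is to reprove the main theorem of Xie and Yang.

\begin{theorem}[{\cite[Theorem 1.5]{XY24}}]\label{thm:main}
Let $f$ be a dominant rational self-map of bounded degree of a projective variety $X$ over $K$. If $x\in X(K)$ has a well-defined orbit, then for every closed subvariety $V\subseteq X$ the set $\{n\in\N\mid f^n(x)\in V\}$ is widely $p$-normal in $\N$.
\end{theorem}

The only earlier proof we know is the one in \cite{XY24}. We keep its plan, which leads from self-maps to algebraic groups, then to Frobenius orbits, and finally to integers. Each of the three passages is simplified.

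\begin{enumerate}
\item \emph{From self-maps to groups.} Xie and Yang turn $f$ into an automorphism by a regularization theorem \cite{HZ96,Yan24}, whose proof uses Chow varieties or Hilbert schemes. They then study the action on numerical classes of divisors and the automorphism group scheme. We put a group law on the orbit closure itself. If the points $x_n=f^n(x)$ are dense, the symmetry $f^n(x_m)=f^m(x_n)$ makes a determinant vanish, and this shows that $(x_n,x_m)\mapsto x_{n+m}$ is given by a rational map.

\item \emph{From groups to Frobenius orbits.} In place of the Moosa--Scanlon theorem \cite[Theorem B]{MS04}, we use a covering statement, Proposition \ref{prop:cover}, which we prove by a short descent.

\item \emph{From Frobenius orbits to integers.} The argument of \cite{XY24} distinguishes whether or not $\Z g$ has a nonzero subgroup stable under a power of Frobenius. Each case has its own calculation \cite[Section 2.3]{XY24}, and the second also needs an induction on dimension. We recover $n$ from $ng$ by applying one eigenfunctional of Frobenius, which covers both cases in a few lines.
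\end{enumerate}

The deep results that we quote are Hrushovski's theorem, the unit equation theorem, and Weil's theorems on Frobenius eigenvalues and on birational group laws. All four also underlie \cite{XY24}, directly or through the results cited there. The remaining inputs are textbook facts, stated where they are used.

Several of the ideas are borrowed. The reductions in Section \ref{sec:groups} and the reduction to a dense orbit follow \cite{XY24}. The descent in (ii) is the method of Abramovich--Voloch \cite{AV92} and Moosa--Scanlon \cite{MS04}; a different approach, by automata, is in \cite{BGM}. The analysis of exponents in Subsection \ref{sub:multiples} condenses that of \cite[Section 2.2]{XY24}, which, like Ghioca's work \cite{Ghi08,Ghi24}, rests on Laurent's theorem \cite{Lau84}. The determinant in (i) is adapted from the classical proof that separately rational functions are rational; see \cite{Pal78} for results of that type.

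The paper is arranged as follows. Section \ref{sec:prep} carries out (ii) and (iii). Section \ref{sec:groups} deduces the theorem for translations. Section \ref{sec:maps} carries out (i) and completes the proof.

\section{Preparations}\label{sec:prep}

\subsection{Two theorems and the Frobenius endomorphism}

\begin{theorem}[{Hrushovski \cite[Theorem 1.1]{Hru96}}]\label{thm:hru}
Let $G$ be a semiabelian variety over $K$, and let $V\subseteq G$ be an irreducible closed subvariety that meets a finitely generated subgroup of $G(K)$ in a dense subset of $V$. Then
\[
V=v_0+h^{-1}(V_0)
\]
as sets, where $v_0\in G(K)$, the map $h\colon G_1\to G_0$ is a homomorphism from a semiabelian subvariety $G_1\subseteq G$ to a semiabelian variety $G_0$ defined over $\Fbar$, and $V_0\subseteq G_0$ is a closed subvariety defined over $\Fbar$.
\end{theorem}

The unit equation theorem is due to Evertse and to van der Poorten--Schlickewei.

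\begin{theorem}[{see \cite[Theorem 1.1]{ESS02}}]\label{thm:unit}
Let $\Delta\subseteq\CC^\times$ be a finitely generated group and let $s\ge2$. Consider the solutions of $u_1+\dots+u_s=0$ in $\Delta$ for which no proper nonempty subsum vanishes. On these solutions, the ratios $u_i/u_j$ take only finitely many values.
\end{theorem}

Let $G$ be a semiabelian variety defined over $\Fq\subseteq K$, an extension of an abelian variety $B$ by a torus $T$, and let $F$ be its $q$-power Frobenius endomorphism. We use three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item $F$ is a finite morphism. It acts bijectively on $G(K)$, and on $V(K)$ for every closed subvariety $V$ defined over $\Fq$.

\item $F$ is annihilated by a monic $P\in\Z[z]$ whose roots are simple and have absolute value $q$ or $q^{1/2}$. Indeed, the minimal polynomial $P_B$ of Frobenius on $B$ has simple roots of absolute value $q^{1/2}$ \cite[\S\S19, 21]{Mum70}. If $T$ splits over $\mathbb{F}_{q^m}$, take $P=(z^m-q^m)P_B$.

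\item If $A\subseteq K$ is a finitely generated $\Fq$-algebra, then $G(A)$ is finitely generated. Indeed, after enlarging $A$ we may assume that $T$ splits, and both $A^\times$ and $B(\operatorname{Frac}A)$ are finitely generated \cite[Chapters 2 and 6]{Lan83}.
\end{enumerate}

\subsection{Covering by $F$-sets}

We keep $G$ and $F$ as above.

\begin{definition}\label{def:Fset}
Given $k\ge1$, points $\alpha_0,\dots,\alpha_d\in G(K)$ with $d\ge0$, and a subgroup $H\subseteq G(K)$ with $F^k(H)=H$, put
\[
E(I)=\Big\{\alpha_0+\sum_{i=1}^dF^{kn_i}\alpha_i\ \Big|\ n_1,\dots,n_d\in I\Big\}+H\qquad(I=\N\text{ or }\Z).
\]
We call $E(\N)$ an \emph{$F$-set}. It is \emph{$V$-admissible} if the data can be chosen so that $E(\Z)\subseteq V$.
\end{definition}

\begin{proposition}\label{prop:cover}
Let $V\subseteq G$ be a closed subvariety over $K$ and let $\Gamma\subseteq G(K)$ be a finitely generated subgroup. Then $V\cap\Gamma$ is covered by finitely many $V$-admissible $F$-sets.
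\end{proposition}

The $F$-sets need not lie in $\Gamma$, so in the proof we may enlarge $\Gamma$. We may also translate $V$, adjoining the translating point to $\Gamma$, and replace $q$ by a power.

\begin{proof}
We use induction on $\dim V$, for all $G$ and $\Gamma$ at once. Finite sets are covered by taking $d=0$ and $H=0$. Passing to the components of the closure of $V\cap\Gamma$, we may assume that $V$ is irreducible and that $V\cap\Gamma$ is dense in it.

\smallskip
\emph{Step 1: we may assume that $V$ is defined over $\Fq$ and has trivial stabilizer.}
Write $V=v_0+h^{-1}(V_0)$ by Theorem \ref{thm:hru}. The graph of $h$ is a semiabelian subvariety of $G\times G_0$. It is the closure of its torsion points, which are $\Fbar$-rational, so it is defined over $\Fbar$. Hence so is $h^{-1}(V_0)$. After translating $V$ and enlarging $q$, the variety $V$ is defined over $\Fq$.

Let $S\subseteq G$ be the scheme-theoretic stabilizer of $V$. Then $G/S$ is a semiabelian variety over $\Fq$, and $V$ is the preimage of the subvariety $V/S$, whose stabilizer scheme is trivial. The quotient map commutes with Frobenius. So the preimage of a $(V/S)$-admissible $F$-set is a $V$-admissible $F$-set: lift the $\alpha_i$ and take the preimage of $H$. We may therefore assume that $S=0$, and still that $\dim V>0$.

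Choose a normal finitely generated $\Fq$-algebra $A\subseteq K$ with $\Gamma\subseteq G(A)$, and let $K_0$ be its fraction field. By (F3) we may assume that $\Gamma=G(A)$. Then $F$ is an injective endomorphism of the finitely generated group $\Gamma$, so $\Gamma/F\Gamma$ is finite.

\smallskip
\emph{Step 2: if $\gamma\in\Gamma$ and $V\cap(\gamma+F\Gamma)$ is dense in $V$, then $\gamma\in F\Gamma$.}
The variety $V-\gamma$ has a dense set of points in $F\Gamma\subseteq G(K_0^q)$, so it is defined over the field $K_0^q$ of $q$-th powers. The transporter
\[
\{a\in G\mid a+(V-\gamma)=V\}
\]
is thus a closed subscheme of $G$ defined over $K_0^q$. Over $K$ it equals $\gamma+S$, which is the reduced point $\gamma$. Hence $\gamma\in G(K_0^q)$, that is, $\gamma=Fy$ with $y\in G(K_0)$. Since $F$ is finite and $A$ is normal, $y\in G(A)=\Gamma$.

\smallskip
\emph{Step 3: descent.}
The group $\Gamma_\infty=\bigcap_nF^n\Gamma$ is finite, because its points are rational over the finite field $\bigcap_nK_0^{q^n}$. Together with Step 2, this shows that the closure $Y$ of
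\[
V\cap\big((\Gamma\setminus F\Gamma)\cup\Gamma_\infty\big)
\]
is a proper closed subset of $V$. A point of $\Gamma$ outside $\Gamma_\infty$ has the form $F^my$ with $y\in\Gamma\setminus F\Gamma$. If the point lies in $V$, then so does $y$, by (F1). Therefore
\[
V\cap\Gamma\subseteq\bigcup_{m\in\N}F^m(Y\cap\Gamma).
\]
By induction, finitely many $Y$-admissible $F$-sets cover $Y\cap\Gamma$. Let $E(\N)$ be one of them, in the notation of Definition \ref{def:Fset}. For $0\le r<k$ put
\[
E_r(I)=\Big\{\sum_{i=0}^dF^{kn_i}(F^r\alpha_i)\ \Big|\ n_0,\dots,n_d\in I\Big\}+F^r(H).
\]
The $F$-sets $E_0(\N),\dots,E_{k-1}(\N)$ cover $\bigcup_{m\in\N}F^m(E(\N))$. They are $V$-admissible, because (F1) gives
\[
E_r(\Z)=\bigcup_{n\in\Z}F^{r+kn}(E(\Z))\subseteq V.\qedhere
\]
\end{proof}

\subsection{Multiples of a point in an $F$-set}\label{sub:multiples}

No geometry is involved in this subsection. Fix a power $q>1$ of $p$ and a monic $P\in\Z[z]$ whose roots are simple and have absolute value $q$ or $q^{1/2}$.

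\begin{proposition}\label{prop:multiples}
Let $F$ be an endomorphism of an abelian group $M$ with $P(F)=0$, and let $g,\alpha_0,\dots,\alpha_d\in M$. For $\mathbf n\in\N^d$ put $\sigma(\mathbf n)=\alpha_0+\sum_{i=1}^dF^{n_i}\alpha_i$. Then
\[
R=\{m\in\Z\mid mg\in\sigma(\N^d)\}
\]
is widely $p$-normal.
\end{proposition}

By a \emph{cell} we mean a subset of $\N^d$ defined by finitely many conditions of the two types
\[
n_i\in b+e\N\quad(b,e\in\N),\qquad\qquad \lambda^{n_i}=c\,\mu^{n_j}\quad(P(\lambda)=P(\mu)=0,\ c\in\CC^\times).
\]

\begin{lemma}\label{lem:cell}
Given a cell, for every sufficiently divisible $D\ge1$ it is a finite union of sets
\begin{equation}\label{eq:cell}
\{\mathbf a+D(m_1\mathbf w_1+\dots+m_s\mathbf w_s)\mid m_1,\dots,m_s\in\N\},
\end{equation}
where $s\ge0$, $\mathbf a\in\N^d$, and the vectors $\mathbf w_i$ have disjoint supports and entries in $\{0,1,2,4,8,\dots\}$.
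\end{lemma}

\begin{proof}
Assume that the cell is nonempty. Join two indices if they occur in a common condition. The cell is a product over the connected components of this graph, so we may assume that the graph is connected.

Drop all lower bounds: allow $\mathbf n\in\Z^d$ and replace each $b+e\N$ by $b+e\Z$. The solutions now form a coset of a subgroup $\Lambda\subseteq\Z^d$. Each edge imposes $|\lambda|^{u_i}=|\mu|^{u_j}$ on $\mathbf u\in\Lambda$, that is, $u_i=\varepsilon u_j$ for a fixed $\varepsilon\in\{\frac12,1,2\}$. Following a spanning tree, we get $\Lambda\subseteq\Z\mathbf w$, where the entries of $\mathbf w$ are powers of $2$ and the least of them is $1$. So $\Lambda=t\Z\mathbf w$ for some $t\in\N$. Restoring the lower bounds leaves a set $\mathbf a+t\N\mathbf w$. If $t=0$ this is a point. Otherwise it splits into sets \eqref{eq:cell} whenever $t$ divides $D$.
\end{proof}

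\begin{proof}[Proof of Proposition \ref{prop:multiples}]
If $g$ is torsion, then $R$ is periodic and we are done. Assume that it is not. Replace $M$ by the $\Z[F]$-module generated by $g$ and the $\alpha_i$, which is a finitely generated group because $P$ is monic. Put $\Sigma=\{\mathbf n\in\N^d\mid\sigma(\mathbf n)\in\Z g\}$.

\smallskip
\emph{Step 1: $\Sigma$ is a finite union of cells.}
The finitely generated group $M/\Z g$ embeds in the product of $(\CC,+)$ and a finite group $M_0$. So there are homomorphisms $\varphi\colon M\to\CC$ and $\theta\colon M\to M_0$ with $\ker\varphi\cap\ker\theta=\Z g$.

The map $\theta$ factors through the finite group $M/|M_0|M$, on which $F$ acts. Hence $\theta\circ F^n$ is eventually periodic in $n$. Partition $\N$ into finitely many pieces $b+e\N$ on each of which it is constant. Next, since $P$ has simple roots, there are complex constants such that
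\begin{equation}\label{eq:terms}
\varphi(\sigma(\mathbf n))=\beta_0+\sum_{i=1}^d\sum_{P(\lambda)=0}\beta_{i\lambda}\lambda^{n_i}.
\end{equation}
Discard the terms with coefficient zero. For $\mathbf a\in\Sigma$ the sum vanishes at $\mathbf a$, and we group its terms into minimal subsums vanishing at $\mathbf a$. Let $C(\mathbf a)$ be the set of $\mathbf n\in\N^d$ such that
\begin{enumerate}
\item each $n_i$ lies in the same piece of $\N$ as $a_i$, and
\item any two terms of the same subsum have the same ratio at $\mathbf n$ as at $\mathbf a$.
\end{enumerate}
This is a cell containing $\mathbf a$; note that a ratio involving $\beta_0$ just imposes $n_i=a_i$. For $\mathbf n\in C(\mathbf a)$ we have $\theta(\sigma(\mathbf n))=0$ by (i), and every subsum still vanishes by (ii). Thus $C(\mathbf a)\subseteq\Sigma$. By Theorem \ref{thm:unit} the ratios in (ii) take finitely many values as $\mathbf a$ varies, so only finitely many cells $C(\mathbf a)$ occur.

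\smallskip
\emph{Step 2: recovering $m$ from $mg$.}
The operator $F$ is diagonalizable on $M\otimes\CC$, and $g$ is nonzero in this space. So there are a root $\lambda$ of $P$ and a homomorphism $\ell\colon M\to\CC$ with
\[
\ell\circ F=\lambda\ell,\qquad \ell(g)=1.
\]
If $mg=\sigma(\mathbf n)$, then $m=\ell(\sigma(\mathbf n))=\ell(\alpha_0)+\sum_i\ell(\alpha_i)\lambda^{n_i}$. Hence $R=\ell(\sigma(\Sigma))$. By Step 1 and Lemma \ref{lem:cell}, for sufficiently divisible $D$ the set $R$ is a finite union of sets of integers of the form
\begin{equation}\label{eq:values}
\Big\{c_0+\sum_{i=1}^{s}\sum_{j=0}^{r}c_{ij}\,Q^{2^jm_i}\ \Big|\ m_1,\dots,m_s\in\N\Big\},\qquad Q=\lambda^D,\quad c_0,c_{ij}\in\CC.
\end{equation}

If all $c_{ij}$ vanish in all these sets, then $R$ is finite. Otherwise pick $c_{ij}\neq0$, with $j$ maximal for this $i$. Let $m_i\to\infty$ with the other variables fixed. The ratio of consecutive values is rational and tends to $Q^{2^j}$. So a positive power of $\lambda$ is real.

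We may then choose $D$ afresh so that it is also even and $\lambda^D>0$. Now $Q=|\lambda|^D$ is a power of $p$. Apply to the coefficients in \eqref{eq:values} a $\Q$-linear map $\CC\to\Q$ fixing $1$. The values are unchanged, since they and $Q$ are integers. So each set \eqref{eq:values} has the form \eqref{eq:wide}.
\end{proof}

\section{Translations on algebraic groups}\label{sec:groups}

The two propositions give the case of translations, which is \cite[Theorem 3.1]{XY24}.

\begin{theorem}\label{thm:group}
For an algebraic group $G$ over $K$, a point $g\in G(K)$ and a closed subvariety $V\subseteq G$, the set $R(g,V)=\{n\in\Z\mid g^n\in V\}$ is widely $p$-normal.
\end{theorem}

\begin{proof}
Replacing $G$ by the reduced closure of $g^\Z$, we may assume that $G$ is smooth and commutative. We write it additively and use Remark \ref{rem:stable} freely.

\smallskip
\emph{Case 1: $G$ is semiabelian and defined over a finite field.}
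Proposition \ref{prop:cover} gives finitely many $F$-sets $E(\N)\subseteq V$ that cover $V\cap\Z g$. Thus $R(g,V)$ is the union of the sets $\{n\in\Z\mid ng\in E(\N)\}$. Each of them is widely $p$-normal, by Proposition \ref{prop:multiples} for the endomorphism $F^k$ of $M=G(K)/H$. The required polynomial is given by (F2) over $\mathbb{F}_{q^k}$.

\smallskip
\emph{Case 2: $G$ is semiabelian.}
Passing to the components of the closure of $V\cap\Z g$, we may assume that $V$ is irreducible and that $V\cap\Z g$ is dense in it. Translating by a multiple of $g$, we may assume that $0\in V$. In Theorem \ref{thm:hru} we then have $v_0\in G_1$, so $V=h^{-1}(h(v_0)+V_0)\subseteq G_1$. Write $\{n\in\Z\mid ng\in G_1\}=e\Z$. Then
\[
R(g,V)=e\cdot R\big(h(eg),\,h(v_0)+V_0\big),
\]
and Case 1 applies to $G_0$.

\smallskip
\emph{Case 3: the general case.}
By Chevalley's theorem and the structure of commutative linear groups (see \cite{Bri17}), the identity component $G^0$ has a unipotent subgroup $U$ such that $G^0/U$ is semiabelian. Some power $p^m$ kills $U$, so $p^mG^0$ is a quotient of $G^0/U$ and is semiabelian. It contains $eg$ for some $e\ge1$. Case 2 now applies to each term of
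\[
R(g,V)=\bigcup_{a=0}^{e-1}\Big(a+e\cdot R\big(eg,\,(V-ag)\cap p^mG^0\big)\Big).\qedhere
\]
\end{proof}

\section{Self-maps of bounded degree}\label{sec:maps}

Let $X,f,x$ be as in Theorem \ref{thm:main}, with $d=\dim X\ge1$, and put $x_n=f^n(x)$. Every iterate $f^n$ is defined at every $x_m$, with value $x_{n+m}$. Embed $X$ in $\mathbb P^N$ so that it meets $\mathbb A^N$, and take $L=\mathcal O_X(1)$. In the Segre embedding,
\[
\deg\Gamma_{f^n}=\sum_{k=0}^d\binom dk\delta_k(f^n).
\]
The Khovanskii--Teissier inequalities for nef classes give $0\le\delta_k\delta_0^{k-1}\le\delta_1^k$ for $k\ge1$, in any characteristic \cite[Section 1.6]{Laz04}. Since $\delta_0=\deg X$, \emph{a dominant self-map is of bounded degree if and only if the graphs of its iterates have bounded degree.}

\subsection{The group law on a dense orbit}

\begin{proposition}\label{prop:dense}
If $\{x_n\mid n\in\N\}$ is dense in $X$, then there are a connected commutative algebraic group $G$, a point $g\in G(K)$, a birational map $\pi\colon G\dashrightarrow X$ and an $n_0\in\N$ such that
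\[
ng\in\Dom(\pi)\quad\text{and}\quad\pi(ng)=x_{n_0+n}\qquad\text{for all }n\in\N.
\]
\end{proposition}

The group will be supplied by the following classical theorem.

\begin{theorem}[{Weil \cite{Wei55}; see \cite[5.1, Theorem 5]{BLR90}}]\label{thm:weil}
Let $X$ be a variety over $K$ and let $\mu\colon X\times X\dashrightarrow X$ be a rational map. Suppose that $(y,z)\mapsto(y,\mu(y,z))$ and $(y,z)\mapsto(\mu(y,z),z)$ are birational, and that $\mu$ is associative. Then there are a smooth connected algebraic group $G$ and a birational map $\pi\colon G\dashrightarrow X$ with $\pi(ab)=\mu(\pi(a),\pi(b))$ as rational maps.
\end{theorem}

We construct $\mu$ in two lemmas. In both, $\varphi\in K(X)$ is one of the $N$ affine coordinates.

\begin{lemma}\label{lem:W}
There is a finite-dimensional $K$-subspace $W\subseteq K(X)$ such that every $\varphi\circ f^n$ is a quotient of two elements of $W$.
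\end{lemma}

\begin{proof}
Let $C$ bound the degrees of the graphs $\Gamma_{f^n}$. Let $X'$ be the normalization of $X$, let $H_\infty$ be the pullback to $X'$ of the hyperplane at infinity, and put $W=H^0(X',\mathcal O(CH_\infty))\subseteq K(X)$. Choose a transcendence basis $t_1,\dots,t_d$ of $K(X)$ among the affine coordinates.

Put $\psi=\varphi\circ f^n$. The closure of the image of $(t_1,\dots,t_d,\psi)$ is a hypersurface in $\mathbb A^{d+1}$. It comes from $\Gamma_{f^n}$ by a linear projection, so its degree is at most $C$. This gives a relation
\[
a_0\psi^k+a_1\psi^{k-1}+\dots+a_k=0,\qquad a_0\ne0,\quad k\ge1,
\]
where the $a_i\in K[t_1,\dots,t_d]$ have degree at most $C$ and hence lie in $W$. Let $v$ be the valuation along a prime divisor of $X'$. If $v(\psi)\ge0$, then $v(a_0\psi)\ge v(a_0)$. Otherwise $a_0\psi=-(a_1+a_2\psi^{-1}+\dots+a_k\psi^{1-k})$ gives $v(a_0\psi)\ge\min_iv(a_i)$. Hence $a_0\psi\in W$, and $\psi=(a_0\psi)/a_0$.
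\end{proof}

\begin{lemma}\label{lem:law}
If the orbit is dense, then there are a dense open set $\Omega\subseteq X\times X$ and a morphism $\mu\colon\Omega\to X$ such that $\mu(x_n,\cdot)=f^n$ whenever $\Omega$ meets $\{x_n\}\times X$. In particular, $\mu(x_n,x_m)=x_{n+m}$ whenever $(x_n,x_m)\in\Omega$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_r$ be a basis of $W$, and let $U\subseteq X$ be a dense open set on which $\varphi$ and the $w_i$ are regular. Write $\mathbf w=(w_1,\dots,w_r)$. For each $n$ with $x_n\in U$, form the row vector
\[
\mathbf v_n=\big(\mathbf w(x_n),\ (\varphi\circ f^n)\,\mathbf w(x_n)\big)\in K(X)^{2r}.
\]
We claim that the determinant $\Delta\in K(X)$ of any $2r$ rows $\mathbf v_{n_1},\dots,\mathbf v_{n_{2r}}$ is zero.

Take $m$ such that $f^{n_i}(x_m)\in U$ for all $i$; the corresponding points $x_m$ are dense in $X$. By Lemma \ref{lem:W} there are $u,u'\in W$ with $u'\neq0$ and $u=(\varphi\circ f^m)\,u'$. Evaluating at $x_{n_i}$ and using $f^m(x_{n_i})=f^{n_i}(x_m)$, we get
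\[
u(x_{n_i})=(\varphi\circ f^{n_i})(x_m)\cdot u'(x_{n_i})\qquad(1\le i\le 2r).
\]
Thus the coordinates of $u$ and $u'$ in the basis $\mathbf w$ give a nontrivial relation among the columns of our matrix evaluated at $x_m$. So $\Delta(x_m)=0$ on a dense set of points, and the claim follows.

The $\mathbf v_n$ therefore lie in a hyperplane of $K(X)^{2r}$. That is, there are $a_i,b_i\in K(X)$, not all zero, such that
\[
\sum_iw_i(x_n)\,a_i=(\varphi\circ f^n)\sum_iw_i(x_n)\,b_i\qquad\text{whenever }x_n\in U.
\]
By density, the vectors $\mathbf w(x_n)$ span $K^r$. So $\sum_iw_i(x_n)b_i$ cannot vanish for all these $n$, for then all $b_i$ and all $a_i$ would vanish. Hence
\[
\mu_\varphi(y,z)=\frac{\sum_iw_i(y)\,a_i(z)}{\sum_iw_i(y)\,b_i(z)}
\]
is regular on the dense open subset of $U\times X$ where the $a_i(z),b_i(z)$ are regular and the denominator is nonzero. On each nonempty slice $y=x_n$ of this subset it equals $\varphi\circ f^n$.

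Let $\varphi$ run through the $N$ coordinates, and let $\Omega$ be the intersection of the resulting open sets. The $\mu_\varphi$ define a morphism $\mu\colon\Omega\to\mathbb A^N$ with the required slices. These slices are dense in $\Omega$, so $\mu$ takes values in $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Put $\Psi(y,z)=(y,\mu(y,z))$ on $\Omega$. Since each $f^n$ is dominant and the orbit is dense, $\Psi$ is dominant. So it is finite and flat, of some degree $e$, over a dense open subset of $X\times X$. That subset meets $\{x_n\}\times X$ for infinitely many $n$. Restricting $\Psi$ to such a slice gives $e=[K(X):f^*K(X)]^n$. As this holds for infinitely many $n$, we have $e=1$, and $\Psi$ is birational.

Pairs and triples of orbit points are dense in $X^2$ and $X^3$. Hence Lemma \ref{lem:law} yields the identities of rational maps
\[
\mu(y,z)=\mu(z,y),\qquad\mu(\mu(y,z),z')=\mu(y,\mu(z,z')),\qquad f(\mu(y,z))=\mu(f(y),z).
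\]
By the first two and the birationality of $\Psi$, Theorem \ref{thm:weil} gives a commutative group $G$ and a birational map $\pi\colon G\dashrightarrow X$. By the third, $\tau=\pi^{-1}\circ f\circ\pi$ satisfies $\tau(a+b)=\tau(a)+b$. Fixing a general $a$, we see that $\tau$ is translation by $g=\tau(a)-a$.

The image of $\pi$ contains a dense open set, so it contains some $x_{n_0}$. After composing $\pi$ with a translation, which commutes with $\tau$, we may assume that $\pi$ is defined at $0$ with $\pi(0)=x_{n_0}$. Finally, $\pi=f\circ\pi\circ\tau^{-1}$. If $\pi$ is defined at $ng$ with value $x_{n_0+n}\in\Dom(f)$, this identity shows that it is defined at $(n+1)g$ with value $x_{n_0+n+1}$. Induction on $n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. The closures of the tails $\{x_n\mid n\ge m\}$ decrease, so they stabilize at a closed set $Z$. By Remark \ref{rem:stable} we may discard finitely many terms and assume that every tail is dense in $Z$.

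Suppose that $Z=X$, and apply Proposition \ref{prop:dense}. Let $V'$ be the closure in $G$ of the closed subset $\pi^{-1}(V)$ of $\Dom(\pi)$. For $n\in\N$ we have $x_{n_0+n}\in V$ if and only if $ng\in V'$. The result follows from Theorem \ref{thm:group} and Remark \ref{rem:stable}.

Suppose that $Z\ne X$. Each irreducible component of $Z$ contains an orbit point, so all iterates of $f$ are defined at its generic point. Moreover $f(Z\cap\Dom(f))$ is a dense subset of $Z$. So each of the finitely many generic points of $Z$ is the image of one of them, and $f$ permutes them. Let $t$ be the order of this permutation. Then $f^t$ restricts to a dominant rational self-map of each component $Z'$.

These restrictions are of bounded degree. Indeed, the graph of $f^{tn}|_{Z'}$ and the set $\Gamma_{f^{tn}}\cap(Z'\times X)$ agree over $\Dom(f^{tn})$, so the former is an irreducible component of the latter. By B\'ezout's inequality \cite[Example 8.3.6]{Ful98}, its degree is at most $\deg\Gamma_{f^{tn}}\cdot\deg(Z'\times X)$, which is bounded.

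For $0\le a<t$, apply the induction hypothesis to $f^t$ on a component containing $x_a$. It shows that $R_a=\{n\in\N\mid x_{a+tn}\in V\}$ is widely $p$-normal in $\N$. By Remark \ref{rem:stable}, so is the return set $\bigcup_{a=0}^{t-1}(a+tR_a)$.
\end{proof}

\end{document}
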